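\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hyp}[1]{\ensuremath{(\mathcal{C}_{#1})}}
\newcommand{\hypS}{\ensuremath{(\mathcal{C}_3')}}
\newcommand{\hypL}{\ensuremath{(\mathcal{L})}}
\newcommand{\hypD}{\ensuremath{(\mathcal{D})}}

\title[Convergence for H-J equations with state-constraint]
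{A short proof of the generalized convergence for nonlinear Hamilton--Jacobi
equations with state-constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35B40, 37J50, 49L25}
\keywords{Hamilton--Jacobi equations, state-constraint problems, vanishing
discount, Mather measures, test functions}

\begin{document}

\begin{abstract}
For a Hamiltonian $H(x,p,u)$ that is convex in $p$ and increasing in $u$, let
$u_\lb$ solve $H(x,Du,\lb u)=C_\lb$ with state-constraint on a dilated domain
$(1+r(\lb))\Om$. A theorem of Tu and Zhang says that $u_\lb$ converges as
$\lb\to0^+$ exactly when $(C_\lb-c(H))/\lb$ does, and describes the limit by
Mather measures. We give a short and self-contained proof. One application of
the Hahn--Banach theorem turns the constraint imposed by the Mather measures
into a $C^1$ test function, and the supersolution inequality at one point does
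the rest. No control formula, minimizing curve, occupation measure or
comparison theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be a bounded domain and let $H(x,p,u)$ be a continuous
\emph{contact Hamiltonian}. Given domains $\Om_\lb$ that approach $\Om$ and
constants $C_\lb$, consider the Hamilton--Jacobi (H-J) equation with
state-constraint
\begin{equation}\label{eq:hj-lb}
\left\{
\begin{aligned}
H(x,Du,\lb u)&\le C_\lb, && x\in\Om_\lb,\\
H(x,Du,\lb u)&\ge C_\lb, && x\in\ol\Om_\lb,
\end{aligned}
\right.
\end{equation}
in the sense of \cite{So,CDL}. Suppose that, as $\lb\to0^+$, $C_\lb$ tends to
the \emph{ergodic constant}
\[
c(H):=\inf\{c\in\R \mid H(x,Du,0)\le c\text{ has a subsolution in }\Om\}.
\]
The formal limit of \eqref{eq:hj-lb} is then the critical equation
\begin{equation}\label{eq:hj-0}
\left\{
\begin{aligned}
H(x,Du,0)&\le c(H), && x\in\Om,\\
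H(x,Du,0)&\ge c(H), && x\in\ol\Om .
\end{aligned}
\right.
\end{equation}
This equation has many solutions, and one asks whether the solutions $u_\lb$
of \eqref{eq:hj-lb} select one of them.

The discounted approximation goes back to Lions, Papanicolaou and Varadhan
\cite{LPV}. Gomes \cite{Go} found that Mather measures constrain its possible
limits, and Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved its
convergence on closed manifolds. Their proof uses exponentially weighted
measures along minimizing curves, a method carried over to contact
Hamiltonians in \cite{WYZ,Ch,CFZZ}. A second method \cite{IMT,IS} obtains such
measures by convex duality, for each $\lb$ and each base point. Tu \cite{Tu}
applied it to discounted equations on changing domains. For
\eqref{eq:hj-lb}, where the dependence on $u$ is nonlinear and both $\Om_\lb$
and $C_\lb$ vary, the question was answered by Tu and Zhang
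\cite[Theorem 1.3]{TZ} with the first method. They use a comparison principle,
a control formula on $\ol\Om_\lb$, minimizing curves on $(-\infty,0]$, limits
of weighted occupation measures, and an estimate from \cite{Tu} for the
ergodic constant of $\Om_\lb$.

The simplest earlier argument that we know for a theorem of this type is due
to Ni and Zavidovique \cite{NZ}, who treat closed manifolds with
$C_\lb\equiv c(H)$. They dispense with the weights. They still need the
comparison principle and calibrated curves, which they cut at stopping times
before passing to the limit in the time averages.

In the current paper we prove the theorem of Tu and Zhang without curves, and
without attaching any measure to $u_\lb$. To see the idea, let $c(H)=0$, let
$L_0$ be the critical Lagrangian, and let $w$ be a subsolution of
\eqref{eq:hj-0}. When the unknown is frozen at $w$, the Lagrangian of
\eqref{eq:hj-lb} takes the form $L_0+\lb f+o(\lb)$. If $f$ has positive mean
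for every Mather measure, then a separation argument gives a function $\phi$
and a number $N\ge0$ such that the second of the inequalities
\[
\langle Dw,v\rangle\le L_0,\qquad \langle D\phi,v\rangle<NL_0+f
\]
holds for bounded $v$. Adding them with weights $1-N\lb$ and $\lb$, we see that
\[
(1-N\lb)\,w+\lb\,\phi
\]
is a strict subsolution of the frozen equation for all small $\lb$. Testing
$u_\lb$ with it gives $u_\lb\ge w-o(1)$, which is the difficult half of the
theorem.

The ingredients have precedents. Mather measures are produced by separation or
minimax in \cite{IMT,IS}; here we separate only at $\lb=0$, and we keep the
function $\phi$ rather than a measure. The closest statement we know is due to
Ni and Yan \cite[Proposition 1.2 and Lemma 3.4]{NY}. In a study of Lyapunov
stability, they relate positivity against all Mather measures to strict
subsolutions of a perturbed equation. Convex combinations with a strict
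subsolution are a device of Ishii \cite{Is}, and adding a small corrector to a
test function is a device of Evans \cite{Ev}. The rescaling, the smoothing and
the easy half of the proof, Proposition \ref{prop:main}(i), follow
\cite{DFIZ,TZ} and are proved again here.

\subsection{Setting}
The set $\Om$ is open and bounded, $0\in\Om$, and $\Om_\lb:=(1+r(\lb))\Om$.
The Hamiltonian is continuous on $\cU\times\R^n\times\R$, where $\cU$ is an
open set containing $\ol\Om$ and every $\ol\Om_\lb$. We keep the labels of
\cite{TZ}.
\begin{itemize}
\item[\hyp0] $\Om$ is star-shaped about $0$, and for some $\theta>0$ we have
$\operatorname{dist}(x,\ol\Om)>\theta\eps$ whenever $\eps>0$ and
$x\in(1+\eps)\partial\Om$.
\item[\hypL] $r(\lb)/\lb\to\eta\in\R$ as $\lb\to0^+$.
\item[\hyp1] For some $\kappa>0$, all the maps $u\mapsto H(x,p,u)-\kappa u$
are nondecreasing.
\item[\hyp2] $H$ is convex in $p$.
\item[\hyp3] $H(x,p,u)\to+\infty$ as $|p|\to\infty$, for each $(x,u)$.
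\item[\hyp6] $\partial_uH(x,p,0)$ exists, and
$u^{-1}\big(H(x,p,u)-H(x,p,0)\big)$ tends to it as $u\to0$, locally uniformly
in $(x,p)$.
\item[\hyp7] $\partial_xH(x,p,0)$ exists, and
$\delta^{-1}\big(H((1+\delta)x,p,0)-H(x,p,0)\big)\to
\langle\partial_xH(x,p,0),x\rangle$ as $\delta\to0$, locally uniformly in
$(x,p)$.
\end{itemize}
The continuity conditions \hyp4 and \hyp5 of \cite{TZ} will not be needed.

Solutions are continuous and are understood in the viscosity sense. In
particular, the second line of \eqref{eq:hj-lb} means that
$H(x,D\psi(x),\lb u(x))\ge C_\lb$ whenever $\psi\in C^1(\ol\Om_\lb)$ and
$u-\psi$ has a local minimum at $x$ relative to $\ol\Om_\lb$. A
\emph{critical subsolution} is a function $w\in C(\Om)$ that satisfies the
first line of \eqref{eq:hj-0}. It extends continuously to $\ol\Om$ by Lemma
\ref{lem:lip}.

\subsection{Main result}
As in \cite{TZ}, we first modify $H$ for large $|p|$, which does not affect
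the solutions (Remark \ref{rmk:superlinear}), so that
\begin{itemize}
\item[\hypS] $H(x,p,u)/|p|\to+\infty$ as $|p|\to\infty$, for each $(x,u)$.
\end{itemize}
Since $H$ is continuous and its slopes along rays in $p$ are nondecreasing,
the limits in \hyp3 and \hypS{} are locally uniform in $(x,u)$. Hence the
\emph{Lagrangian}
\[
L(x,v,u):=\max_{p\in\R^n}\big(\langle p,v\rangle-H(x,p,u)\big)
\]
is finite and continuous. The standing convention of \cite[Section 1.2]{TZ} is
that $L$ has the same regularity as $H$. We keep only the part of this
convention that is needed to state the theorem:
\begin{itemize}
\item[\hypD] $\partial_uL(x,v,0)$ and $\partial_xL(x,v,0)$ exist for
$(x,v)\in T\ol\Om:=\ol\Om\times\R^n$.
\end{itemize}
A Borel probability measure $\mu$ on $T\ol\Om$ is \emph{holonomic} if
$\int|v|\,d\mu<\infty$ and $\int\langle D\phi(x),v\rangle\,d\mu=0$ for all
$\phi\in C^1(\ol\Om)$. The set $\cM$ of \emph{Mather measures} consists of the
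holonomic measures with $\int L(x,v,0)\,d\mu=-c(H)$. We shall prove along the
way that $\cM$ is nonempty and that $-c(H)$ is the least possible value of
this integral.

\begin{thm}[{\cite[Theorem 1.3]{TZ}}]\label{thm:main}
In the above setting, let $C_\lb\to c(H)$ as $\lb\to0^+$, and let
$u_\lb\in C(\ol\Om_\lb)$ solve \eqref{eq:hj-lb}. If
\begin{equation}\label{eq:ratio}
\lim_{\lb\to0^+}\frac{C_\lb-c(H)}{\lb}=\zeta\in\R,
\end{equation}
then $u_\lb$ converges locally uniformly in $\Om$ to a solution
$u_0^{\eta,\zeta}$ of \eqref{eq:hj-0}. Moreover
$u_0^{\eta,\zeta}=\sup\cE^{\eta,\zeta}$, where $\cE^{\eta,\zeta}$ is the set of
critical subsolutions $w$ such that
\[
\int_{T\ol\Om}w(x)\,\partial_uL(x,v,0)\,d\mu
+\eta\int_{T\ol\Om}\langle\partial_xL(x,v,0),x\rangle\,d\mu+\zeta\ge0
\qquad\text{for all }\mu\in\cM .
\]
Conversely, suppose that $u_\lb\to u_0\in C(\ol\Om)$ locally uniformly in
$\Om$. Then the limit \eqref{eq:ratio} exists and
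\begin{equation}\label{eq:zeta}
\zeta=\max_{\mu\in\cM}\Big\{-\int_{T\ol\Om}u_0(x)\,\partial_uL(x,v,0)\,d\mu
-\eta\int_{T\ol\Om}\langle\partial_xL(x,v,0),x\rangle\,d\mu\Big\}.
\end{equation}
\end{thm}

\begin{rmk}\quad
\begin{itemize}
\item[(i)] The result for a fixed domain, \cite[Theorem 1.1]{TZ}, is the case
$r\equiv0$, $C_\lb\equiv c(H)$. In that case our proof uses neither \hyp7 nor
$\partial_xL$.
\item[(ii)] In \cite{TZ} the regularity of $L$ is presented as inherited from
$H$. We list \hypD{} separately because this is not automatic. Appendix
\ref{app:example} gives a Hamiltonian that satisfies \hyp1--\hyp7, for which
$\partial_uL$ does not exist and $u_\lb$ does not converge, although
\eqref{eq:ratio} holds. So \hypD{} cannot be omitted, even from the
convergence statement.
\end{itemize}
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:test} contains the gradient bound and the construction of the
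test functions. Theorem \ref{thm:main} is proved in Section \ref{sec:conv}.
Two calculus lemmas are proved in Appendix \ref{app:tech}. The example in
Appendix \ref{app:example} is not part of the proof.

\section{Mather measures and test functions for the equation with
state-constraint}\label{sec:test}

We use two basic facts about viscosity solutions (see
\cite[Chapter II]{BCD} and \cite[Section 6]{CIL}).
\begin{itemize}
\item[(V1)] A subsolution of $|Dw|\le R$ in an open set is locally Lipschitz.
A locally Lipschitz subsolution of a first-order equation satisfies the
corresponding inequality almost everywhere.
\item[(V2)] Subsolutions in $\Om$ and supersolutions on $\ol\Om$ are stable
under uniform convergence of the functions and locally uniform convergence of
the Hamiltonians.
\end{itemize}

Subtracting $c(H)$ from $H$ and from $C_\lb$, \emph{we assume from now on that
$c(H)=0$}. We write $H_0:=H(\cdot,\cdot,0)$, $L_0:=L(\cdot,\cdot,0)$,
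$s_\lb:=1+r(\lb)$ and, for $x\in\ol\Om$ and $\lb>0$,
\[
\wt u_\lb(x):=\frac{u_\lb(s_\lb x)}{s_\lb},\quad
H_\lb(x,p,u):=H(s_\lb x,p,\lb s_\lb u),\quad
L_\lb(x,v,u):=L(s_\lb x,v,\lb s_\lb u).
\]
Then \eqref{eq:hj-lb} becomes
\begin{equation}\label{eq:rescaled}
H_\lb(x,D\wt u_\lb,\wt u_\lb)\le C_\lb\ \text{ in }\Om,\qquad
H_\lb(x,D\wt u_\lb,\wt u_\lb)\ge C_\lb\ \text{ on }\ol\Om .
\end{equation}
Fix a compact neighborhood $Q\subset\cU$ of $\ol\Om$. We only consider $\lb$
so small that $s_\lb>0$, $\ol\Om_\lb\subset Q$ and $|C_\lb|\le1$. By \hyp1 and
\hyp3 there are $A,R>0$ such that
\begin{equation}\label{eq:AR}
H(y,0,-A)<-1\quad\text{and}\quad H(y,p,-A)>1
\qquad\text{for }y\in Q,\ |p|\ge R.
\end{equation}

The geometry of $\Om$ enters only through the following standard lemma, which
is proved in Appendix \ref{app:tech} by dilating and mollifying.

\begin{lem}\label{lem:smooth}
Let $w$ be locally Lipschitz in $\Om$, with $|Dw|\le R$ a.e.
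\begin{itemize}
\item[(i)] $w$ extends to a Lipschitz function on $\ol\Om$, with a constant
that depends only on $R$ and $\Om$.
\item[(ii)] Let $F\in C(\ol\Om\times\R^n)$ be convex in $p$, with
$F(x,Dw)\le0$ a.e. For each $\delta>0$ there is $w^\delta\in C^1(\ol\Om)$ such
that $|w^\delta-w|\le\delta$, $|Dw^\delta|\le R$ and
$F(x,Dw^\delta)\le\delta$ on $\ol\Om$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:lip}
The functions $\wt u_\lb$ and the subsolutions of $H_0(x,Dw)\le1$ in $\Om$
have gradients bounded by $R$ and are equi-Lipschitz on $\ol\Om$. There exists
a critical subsolution $w_*$.
\end{lem}

\begin{proof}
Test $u_\lb$ with a constant at a minimum point $y\in\ol\Om_\lb$. This gives
$H(y,0,\lb u_\lb(y))\ge-1$, so $\lb u_\lb>-A$ everywhere. The first assertion
now follows from \eqref{eq:AR}, \hyp1, (V1) and Lemma \ref{lem:smooth}(i). For
the second, take subsolutions of $H_0\le1/k$ that vanish at $0$, and let
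$k\to\infty$ using the Arzel\`a--Ascoli theorem and (V2).
\end{proof}

\begin{rmk}\label{rmk:superlinear}
So far \hypS{} has not been used. Modify $H$ for $|p|>R$ in any way that
preserves our assumptions, for instance by adding $(|p|-R)_+^2$. By
\eqref{eq:AR}, \hyp1 and \hyp2, both Hamiltonians exceed $1$ when $y\in Q$,
$|p|\ge R$ and $u\ge-A$. So $c(H)$, the critical subsolutions, and the
solutions of \eqref{eq:hj-lb} and \eqref{eq:hj-0} are unchanged.
\end{rmk}

If $w$ is a critical subsolution, then Lemma \ref{lem:smooth}(ii) applies with
$F=H_0$, and the definition of $L$ gives
\begin{equation}\label{eq:fenchel}
\langle Dw^\delta(x),v\rangle\le L_0(x,v)+\delta\qquad\text{on }T\ol\Om .
\end{equation}

Next we discard large velocities. Let $M$ be the maximum of $|H(y,p,u)|$ over
$y\in Q$, $|p|\le R+2$, $|u|\le1$, and put
\[
V:=2M+1,\qquad K:=\ol\Om\times\{|v|\le V\}.
\]
Let $y\in Q$, $|p|\le R+1$ and $|u|\le1$. Using the momentum $(R+2)v/|v|$ in
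the definition of $L$, we get
\begin{equation}\label{eq:large-v}
L(y,v,u)-\langle p,v\rangle\ge|v|-M>M+1\qquad\text{for }|v|>V.
\end{equation}
Since $H(y,p,u)\ge-M$ and $H$ is the Legendre transform of $L$, it follows
that
\begin{equation}\label{eq:legendre}
H(y,p,u)=\max_{|v|\le V}\big(\langle p,v\rangle-L(y,v,u)\big)
\qquad\text{for }y\in Q,\ |p|\le R+1,\ |u|\le1 .
\end{equation}

\begin{lem}\label{lem:holonomic}
Every holonomic measure satisfies $\int L_0\,d\mu\ge\mu(T\ol\Om\setminus K)$.
Hence $\cM$ is the set of holonomic measures with $\int L_0\,d\mu\le0$, and
they are all supported in $K$.
\end{lem}

\begin{proof}
The function $L_0-\langle Dw_*^\delta,v\rangle$ is at least $-\delta$ on $K$
by \eqref{eq:fenchel}, and at least $1$ outside $K$ by \eqref{eq:large-v}.
Integrate it and let $\delta\to0$.
\end{proof}

We come to the main step.

\begin{prop}[Test functions]\label{prop:test}
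Let $w$ be a critical subsolution, and let $f\in C(K)$ satisfy
$\int f\,d\mu>0$ for all $\mu\in\cM$. Then for small $\lb>0$ there are
$\psi_\lb\in C^1(\ol\Om)$, converging uniformly to $w$ as $\lb\to0^+$, such
that $|D\psi_\lb|\le R+1$ and
\[
\langle D\psi_\lb(x),v\rangle\le L_0(x,v)+\lb f(x,v)\qquad\text{on }K.
\]
\end{prop}

\begin{proof}
In $C(K)$ consider the open convex set and the convex cone
\[
\mathcal A:=\{g\mid g<f\text{ on }K\},\qquad
\mathcal B:=\{\langle D\phi(x),v\rangle-NL_0\mid\phi\in C^1(\ol\Om),\ N\ge0\}.
\]
Suppose that they are disjoint. By the Hahn--Banach and Riesz theorems, there
is a signed measure $\mu\ne0$ on $K$ with
\[
\int g\,d\mu\le\int h\,d\mu\qquad\text{for all }g\in\mathcal A,\ h\in\mathcal B.
\]
Any nonnegative continuous function may be subtracted from $g$, so $\mu\ge0$,
and we normalize $\mu$ to be a probability measure. Since $\mathcal B$ is a
cone, $\int h\,d\mu\ge0$ for all $h\in\mathcal B$. This says that $\mu$ is
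holonomic and $\int L_0\,d\mu\le0$, that is, $\mu\in\cM$. But $h=0$ and
$g=f-1/k$, $k\to\infty$, give $\int f\,d\mu\le0$, a contradiction.

Hence there are $\phi\in C^1(\ol\Om)$, $N\ge0$ and $\eps>0$ with
$\langle D\phi,v\rangle\le NL_0+f-\eps$ on $K$. With $w^\delta$ as in
\eqref{eq:fenchel}, set
\[
\psi_\lb:=(1-N\lb)\,w^{\lb\eps}+\lb\phi .
\]
Then $\psi_\lb\to w$ uniformly. For small $\lb$ we have $N\lb\le1$,
$|D\psi_\lb|\le R+1$ and, on $K$,
\[
\langle D\psi_\lb,v\rangle\le(1-N\lb)(L_0+\lb\eps)+\lb(NL_0+f-\eps)
\le L_0+\lb f. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:nonempty}
The set $\cM$ is nonempty and weak$^*$ compact.
\end{cor}

\begin{proof}
If $\cM$ were empty, we could take $w=w_*$ and $f=-1$ above. Then
$H_0(x,D\psi_\lb)\le-\lb$ by \eqref{eq:legendre}, contrary to $c(H)=0$. By
Lemma \ref{lem:holonomic}, $\cM$ is a weak$^*$ closed set of probability
measures on the compact set $K$.
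\end{proof}

\section{Convergence of solutions in variable domains}\label{sec:conv}

Put $\zeta_\lb:=C_\lb/\lb$ and, for $w\in C(\ol\Om)$,
\[
\Lambda_w(x,v):=w(x)\,\partial_uL(x,v,0)+\eta\,\langle\partial_xL(x,v,0),x\rangle .
\]

\begin{lem}\label{lem:expansion}
For each $w\in C(\ol\Om)$ the function $\Lambda_w$ is continuous on $K$, and
\begin{equation}\label{eq:expansion}
L_\lb(x,v,w(x))=L_0(x,v)+\lb\Lambda_w(x,v)+o(\lb)\qquad\text{uniformly on }K.
\end{equation}
\end{lem}

If $L$ is taken to satisfy \hyp6 and \hyp7, as in \cite{TZ}, this is
immediate: expand first in $u$ and then in $x$. In Appendix \ref{app:tech} we
check that \hypD{} is enough.

By Corollary \ref{cor:nonempty} we may define
\[
Z(w):=\max_{\mu\in\cM}\Big\{-\int\Lambda_w\,d\mu\Big\}.
\]
Thus $\cE^{\eta,\zeta}$ is the set of critical subsolutions with
$Z(w)\le\zeta$, and \eqref{eq:zeta} reads $\zeta=Z(u_0)$. The function
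$-\partial_uL(\cdot,\cdot,0)=\Lambda_0-\Lambda_1$ is at least $\kappa$ by
\hyp1, and has a finite maximum $\kappa'$ on $K$. Therefore
\begin{equation}\label{eq:shift}
\kappa a\le Z(w+a)-Z(w)\le\kappa'a\qquad\text{for every constant }a\ge0 .
\end{equation}
Both directions of Theorem \ref{thm:main} come from the next statement.

\begin{prop}\label{prop:main}
Let $w\in C(\ol\Om)$, and let $\lb\to0^+$ along any sequence.
\begin{itemize}
\item[(i)] If $\wt u_\lb\ge w-o(1)$ uniformly on $\ol\Om$, then
$Z(w)\le\liminf\zeta_\lb$.
\item[(ii)] If $w$ is a critical subsolution and $Z(w)\le\liminf\zeta_\lb$,
then $\wt u_\lb\ge w-o(1)$ uniformly on $\ol\Om$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:shift}, it suffices to prove each conclusion for $w-a$, where
$a>0$ is arbitrary. So we may assume that $\wt u_\lb\ge w$ in (i), and that
$Z(w)<\liminf\zeta_\lb$ in (ii).

(i) By \eqref{eq:rescaled} and \hyp1, we have
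$H_\lb(x,D\wt u_\lb,w(x))\le C_\lb$ a.e. Lemma \ref{lem:smooth}(ii) gives
$\wt u_\lb^{\,\delta}\in C^1(\ol\Om)$ with
$\langle D\wt u_\lb^{\,\delta},v\rangle\le L_\lb(x,v,w(x))+C_\lb+\delta$.
Integrate against any $\mu\in\cM$, let $\delta\to0$, and use
\eqref{eq:expansion}:
\[
0\le\int L_\lb(x,v,w(x))\,d\mu+C_\lb
=\lb\Big(\int\Lambda_w\,d\mu+\zeta_\lb+o(1)\Big).
\]
Hence $-\int\Lambda_w\,d\mu\le\liminf\zeta_\lb$.

(ii) Choose $\beta$ with $Z(w)<\beta<\liminf\zeta_\lb$. Proposition
\ref{prop:test} applies to $f=\Lambda_w+\beta$. By \eqref{eq:legendre} and
\eqref{eq:expansion}, for small $\lb$ the resulting functions satisfy
\[
H_\lb(x,D\psi_\lb(x),w(x))\le\lb\beta+o(\lb)<C_\lb
\qquad\text{for all }x\in\ol\Om .
\]
Let $x_\lb$ be a minimum point of $\wt u_\lb-\psi_\lb$ on $\ol\Om$. Since
$\wt u_\lb$ is a supersolution on $\ol\Om$,
\[
H_\lb(x_\lb,D\psi_\lb(x_\lb),\wt u_\lb(x_\lb))\ge C_\lb .
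\]
By \hyp1, these two inequalities force $\wt u_\lb(x_\lb)>w(x_\lb)$. Therefore,
on $\ol\Om$,
\[
\wt u_\lb\ge\psi_\lb+(w-\psi_\lb)(x_\lb)\ge w-2\|\psi_\lb-w\|_\infty=w-o(1).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $\wt u_\lb$ are equi-Lipschitz and $s_\lb\to1$. So, for
$u_0\in C(\ol\Om)$, we have $u_\lb\to u_0$ locally uniformly in $\Om$ if and
only if $\wt u_\lb\to u_0$ uniformly on $\ol\Om$. Below, (i) and (ii) refer to
Proposition \ref{prop:main}.

Assume that $\zeta_\lb\to\zeta$. By \eqref{eq:shift} there is a constant $a$
with $Z(w_*-a)\le\zeta<Z(a)$. Then $\wt u_\lb\ge w_*-a-o(1)$ by (ii), and
$\min\wt u_\lb<a$ for all small $\lb$ by (i). Being equi-Lipschitz, the
$\wt u_\lb$ are thus precompact in $C(\ol\Om)$ for small $\lb$. Let $u_0$ be
their limit along some sequence $\lb\to0^+$. It solves \eqref{eq:hj-0} by
(V2), it belongs to $\cE^{\eta,\zeta}$ by (i), and it lies above every element
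of $\cE^{\eta,\zeta}$ by (ii). Hence $u_0=\sup\cE^{\eta,\zeta}$. This does not
depend on the sequence, so the whole family converges.

Conversely, assume that $\wt u_\lb\to u_0$. Then $u_0$ is a critical
subsolution by (V2), and $Z(u_0)\le\liminf\zeta_\lb$ by (i). Suppose that
$Z(u_0)<\limsup\zeta_\lb$. By \eqref{eq:shift} there are $a>0$ and a sequence
$\lb\to0^+$ along which $Z(u_0+a)\le\zeta_\lb$. Then (ii) gives
$u_0\ge u_0+a$, which is absurd. Hence $\zeta_\lb\to Z(u_0)$.
\end{proof}

\appendix
\section{Proofs of two technical lemmas}\label{app:tech}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Let $x\in\ol\Om$ and $\eps>0$. By \hyp0, the ball $\ol B(x,\theta\eps)$ misses
the boundary of $(1+\eps)\Om$. It meets $\Om\subset(1+\eps)\Om$, so it lies in
$(1+\eps)\Om$. With $t=1/(1+\eps)$ this reads
\begin{equation}\label{eq:ball}
\ol B\big(tx,(1-t)\theta\big)\subset\Om\qquad\text{for }x\in\ol\Om,\ 0<t<1 .
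\end{equation}

(i) For distinct $x,y\in\Om$ take $t=\max\{0,1-|x-y|/\theta\}$. By
star-shapedness and \eqref{eq:ball}, the polygonal path through $x,tx,ty,y$
lies in $\Om$. Its length is at most
$(1+2\theta^{-1}\operatorname{diam}\Om)|x-y|$, and $w$ is locally
$R$-Lipschitz.

(ii) Let $\rho\in C_c^\infty(B(0,\theta))$ be a probability density. By
\eqref{eq:ball}, the function
\[
w_t(x):=\frac1t\int w(z)\,\rho(y)\,dy,\qquad z:=tx+(1-t)y,
\]
is smooth near $\ol\Om$, and $Dw_t(x)=\int Dw(z)\rho(y)\,dy$. So
$|Dw_t|\le R$, and Jensen's inequality gives
\[
F(x,Dw_t(x))\le\int\big(F(x,Dw(z))-F(z,Dw(z))\big)\rho(y)\,dy .
\]
As $t\to1$ we have $z-x\to0$ uniformly. Hence $w_t\to w$ and the right-hand
side tends to $0$, both uniformly on $\ol\Om$. Take $w^\delta=w_t$ with $t$
close to $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expansion}]
This is the envelope argument of Danskin \cite{Da}. The limits in \hyp6 and
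\hyp7 are locally uniform, hence continuous. So
$G(x,p):=w(x)\partial_uH(x,p,0)+\eta\langle\partial_xH(x,p,0),x\rangle$ is
continuous and, by \hypL,
\[
H_\lb(x,p,w(x))=H_0(x,p)+\lb G(x,p)+o(\lb)
\]
uniformly for $x\in\ol\Om$ and bounded $p$. If $p$ is a maximizer in the
definition of $L_0(x,v)$, then the function $(y,u)\mapsto L(y,v,u)+H(y,p,u)$
has a minimum at $(x,0)$. By \hypD, it follows that
\[
\Lambda_w(x,v)=-G(x,p)\qquad\text{for every such }p.
\]
Now let $\lb_j\to0^+$ and $(x_j,v_j)\to(x,v)$ in $K$. Let $p_j$ and $q_j$ be
maximizers for $L_0(x_j,v_j)$ and $L_{\lb_j}(x_j,v_j,w(x_j))$, respectively.
Using each one as a competitor in the other problem, we get
\[
-G(x_j,p_j)+o(1)\le\frac{L_{\lb_j}(x_j,v_j,w(x_j))-L_0(x_j,v_j)}{\lb_j}
\le-G(x_j,q_j)+o(1).
\]
The sequences $p_j$ and $q_j$ are bounded by \hypS, and all their limit points
are maximizers for $L_0(x,v)$. So $\Lambda_w(x_j,v_j)=-G(x_j,p_j)$ and the
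quotient above both tend to $\Lambda_w(x,v)$. Since $K$ is compact, this
proves the lemma.
\end{proof}

\section{An example with a nondifferentiable Lagrangian}\label{app:example}

Let $\Om=(-1,1)$, $\cU=(-2,2)$, $r\equiv0$ and $C_\lb=15\lb$. Put
$\chi(p):=\max\{-1,\min\{p,1\}\}$ and $g(y):=\frac y2\sin(\log y)$, with
$g(0)=0$. Then $|g'|\le1$ on $(0,\infty)$, and $x\mapsto g(x^2)$ is $C^{1,1}$.
Define
\[
H(x,p,u):=5(|p|-1)_++(\sin u-x^2)\chi(p)+2u-g(x^2).
\]
This function is Lipschitz, its derivatives in $x$ and $u$ are Lipschitz, and
$\partial_uH\ge1$. It is convex and coercive in $p$, because its successive
slopes are $-5\le\sin u-x^2\le5$. So all of the conditions \hyp0--\hyp7 of
\cite{TZ} hold. However, $L(0,0,u)=|\sin u|-2u$ is not differentiable at
$u=0$, and a convex modification of $H$ for large $|p|$ does not change this.

By (V1) and continuity, a subsolution of $H(x,u',\lb u)\le c$ with $\lb\ge0$
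satisfies
\begin{equation}\label{eq:minp}
\min_pH(x,p,\lb u(x))\le c\qquad\text{for all }x\in\Om .
\end{equation}
Since $\min_pH(0,p,0)=0$ and $H(x,1,0)\le0$, we have $c(H)=0$. Thus
\eqref{eq:ratio} holds with $\zeta=15$.

For $a\in(0,1)$, put $x_a:=\sqrt{\sin a}$ and define $\lb>0$ by
$15\lb=2a-g(\sin a)$. Let $\phi\in C^1([-1,1])$ have the derivative
\[
\phi'(x)=\frac{g(x^2)-g(\sin a)}{\sin a-x^2}\in[-1,1],
\]
extended by continuity at $\pm x_a$. Then
$H(x,\phi'(x),a)=C_\lb=\min_pH(x_a,p,a)$ for all $x\in[-1,1]$. So
\eqref{eq:minp} gives $\lb u_\lb(x_a)\le a$. At a minimum point of
$u_\lb-\phi$, the supersolution inequality gives $\lb u_\lb\ge a$. The
oscillation of $\phi$ is at most $2$, and therefore
\[
\frac a\lb-2\le u_\lb(x_a)\le\frac a\lb,\qquad\text{where}\quad
\frac a\lb=\frac{15a}{2a-g(\sin a)} .
\]
As $a\to0^+$ we have $\lb\to0$ and $x_a\to0$, while $a/\lb$ has lower limit
$6$ and upper limit $10$. Hence
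$\liminf u_\lb(x_a)\le6<8\le\limsup u_\lb(x_a)$, and $u_\lb$ does not converge
locally uniformly in $\Om$.

\end{document}
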